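\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\title[Generic symbols in characteristic $p$]{A short proof of McKinnie's bound for generic symbols in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Result}
\newtheorem*{maincor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\H}{\mathrm{H}}
\newcommand{\trdeg}{\mathrm{tr.deg}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\br}{\mathrm{Br}}
\newcommand{\alg}{\mathrm{Alg}}
\newcommand{\kln}{k_{\ell,n}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\begin{document}

\begin{abstract}
A theorem of McKinnie states that, over an algebraically closed field of characteristic $p$, the sum of $\ell$ generic symbols in the Milne--Kato group $\H^{n+1}_p$ has $p$-essential dimension at least $\ell+n$. We give a short, self-contained proof. It consists of elementary estimates on differential forms with respect to a single real absolute value, and it needs no residue maps, no division algebras and no induction on $\ell$ or $n$. The same estimates give the lower bound $\ell n$, which is within one of the known upper bound.
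\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Essential dimension measures how far the field of definition of an algebraic object can be shrunk. For cohomology classes, lower bounds are usually extracted from residue maps. When the order of the class equals the characteristic, residues are defined only on a subgroup, and a class in that subgroup may descend to a class outside it. This note gives a way around that difficulty for generic symbols.

We begin with notation. For a field $F$ of characteristic $p>0$, let $\Omega_F=\bigoplus_n\Omega^n_F$ be the algebra of absolute differential forms. The Milne--Kato group $\H^{n+1}_p(F)$ is the cokernel of the additive map
\[
\wp:\Omega^n_F\to\Omega^n_F/d\Omega^{n-1}_F,\qquad
f\,\frac{dg_1}{g_1}\wedge\cdots\wedge\frac{dg_n}{g_n}\ \mapsto\ (f^p-f)\,\frac{dg_1}{g_1}\wedge\cdots\wedge\frac{dg_n}{g_n}
\]
(see \cite{Kato82}). We write $\omega\sim\omega'$ when two forms have the same class. This relation is preserved by extension of scalars and by wedging with $dg/g$.

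Fix a subfield $k\subset F$. The essential dimension $\ed_k$ of a class over $F$ is the least value of $\trdeg_kE$ over the fields $k\subset E\subset F$ from which the class comes. Its $p$-essential dimension $\ed_k(\,\cdot\,;p)$ is the least essential dimension it attains over a finite extension of $F$ of degree prime to $p$.

Let $\kln$ be the rational function field over $k$ in the variables $x_i$ and $y_{i,j}$, where $1\le i\le\ell$ and $1\le j\le n$. The \emph{generic symbol} $\gen_k(n+1,\ell,p)\in\H^{n+1}_p(\kln)$ is the class of
\begin{equation}\label{alpha}
\alpha=\sum_{i=1}^\ell x_i\,\frac{dy_{i,1}}{y_{i,1}}\wedge\cdots\wedge\frac{dy_{i,n}}{y_{i,n}}.
\end{equation}

\begin{main}[Theorem~\ref{thm}]
If $k$ is a perfect field of characteristic $p$ and $\ell,n\geq1$, then
\[
\ed_k(\gen_k(n+1,\ell,p))\geq\ed_k(\gen_k(n+1,\ell,p);p)\geq\max(\ell+n,\ \ell n).
\]
\end{main}

For algebraically closed $k$, the bound $\ell+n$ is the main theorem of McKinnie \cite[Theorem~5.8]{McK}. The bound $\ell n$ is a by-product of our proof and appears to be new. Taking $n=1$ recovers McKinnie's applications to the algebra $D_\ell=\bigotimes_{i=1}^\ell[x_i,y_{i,1})$ and to the functor $\alg_{p^\ell,p}$ of central simple algebras of degree $p^\ell$ and exponent dividing $p$.

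\begin{maincor}[Corollary~\ref{cor}]
If $k$ is algebraically closed of characteristic $p$, then $D_\ell$ has essential dimension and $p$-essential dimension $\ell+1$ as a $p$-torsion Brauer class, and $\ed_k(\alg_{p^\ell,p};p)\geq\ell+1$.
\end{maincor}

The closest earlier work in characteristic $p$ is the following.
\begin{itemize}
\item[-] The proof in \cite{McK} adapts a method of Babic and Chernousov \cite{BC}. It runs several inductions through the residues and graded pieces of Izhboldin's filtration \cite{Izh}, with a case analysis on the ramification over a field of definition. The base cases use generic abelian crossed products and the vanishing of $\H^{n+1}_p$ for $C_n$ fields. We know of no other proof of the theorem.
\item[-] Chapman and McKinnie \cite[Theorem~5.4]{CM} gave a simpler proof of the bound for $\alg_{p^\ell,p}$, using indecomposable algebras in place of generic symbols. Their lower bound for generic symbols \cite[Theorem~6.1]{CM} is deduced from \cite{McK}. Extending a result of Baek \cite{Baek11}, they also proved in \cite[Proposition~6.5]{CM} that
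\begin{equation}\label{upper}
\ed_k(\gen_k(n+1,\ell,p))\le\ell n+1\qquad\text{if $k$ has at least $p^\ell$ elements.}
\end{equation}
\item[-] Baek \cite{Baek26} has recently computed $\ed_k(\alg_{p^\ell,p};p)$ exactly, which supersedes the last assertion of the Corollary. That computation concerns descent of algebras of a fixed degree, whereas a generic symbol is allowed to descend to an arbitrary class.
\end{itemize}

\section{The good characteristic model, methods and outline}\label{s2}

In characteristic different from $p$, Ofek and Reichstein \cite{OR} bound essential dimension using one valuation $v$ with value group $\mathbb Z^N$. They send a symbol $(a_0,\ldots,a_n)$ to $v(a_0)\wedge\cdots\wedge v(a_n)$. If a class descends to $E$, then its image is supported on $v(E^*)$, a group of rank at most $\trdeg_kE$. The image of a generic symbol is a sum of $\ell$ products of disjoint blocks of basis vectors, and linear algebra does the rest.

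In characteristic $p$ the form $d\alpha$ has exactly this block shape. It is not an invariant of the class of $\alpha$. However, if the $x_i$ are large, so that $\alpha$ is wildly ramified, then it is an invariant up to a small error. This is the idea behind Kato's refined Swan conductor \cite{Kato89}.

\medskip
\noindent{\bf Methods and outline.} We play two statements against each other. In both, forms are considered up to $\sim$ and up to an error of norm less than $2$.
\begin{itemize}
\item[-] In transcendence degree $m\ge n$, every $n$-form lies in an ideal generated by $m-n$ differentials (Proposition~\ref{few}).
\item[-] The form $\alpha$ lies in no ideal generated by fewer than $\ell$ differentials (Proposition~\ref{many}).
\end{itemize}
So a field of definition has $m-n\geq\ell$. The norm is set up in \S\ref{s3}, the first statement is proved in \S\ref{s4}, and the second is proved in \S\ref{s5}. Only textbook facts about $p$-bases and absolute values are assumed.

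Several ingredients have precedents. Fitting a $p$-basis to a valuation and a subfield, as in Lemma~\ref{basis}(2), comes from \cite[11.1]{BC} and \cite[Proposition~3.2]{McK}. The change of coordinates in \S\ref{s4} is a non-archimedean version of Moser's argument for volume forms \cite{Moser}. For $n=1$, Proposition~\ref{few} is akin to known index bounds for $p$-algebras over maximally complete fields; see \cite{AJ,Chip}. The leading term argument in \S\ref{s5} is modeled on the slice rank bounds of Sawin and Tao \cite{ST}.

\section{Differential bases and norms in characteristic $p$}\label{s3}

From now on $k$ is a perfect field of characteristic $p$. All absolute values are real-valued, non-archimedean and trivial on $k$. We call a finitely generated extension $F/k$ with an absolute value \emph{full} if the value group $|F^*|$ is free abelian of rank $m=\trdeg_kF$. Elements $t_1,\ldots,t_m\in F^*$ form an \emph{adapted basis} if their values form a basis of the $\mathbb F_p$-vector space $|F^*|/|F^*|^p$.

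Given an adapted basis, the monomials $t^e$ with $e\in\{0,\ldots,p-1\}^m$ have values in distinct cosets of $|F^*|^p$. Since $[F:F^p]=p^m$, it follows that
\[
F=\bigoplus_e F^p\,t^e,
\]
and that nonzero elements of different summands have different absolute values. In particular the $t_i$ are a $p$-basis, so the forms $\lambda_i=dt_i/t_i$ are a basis of $\Omega^1_F$. Write $\lambda_I$ for the wedge product of the $\lambda_i$ with $i\in I$, in increasing order.

A \emph{term of type $e$} is a form $c\lambda_I$ with $c\in F^pt^e$. Every form is uniquely a sum of terms, one for each pair $(e,I)$. For a term of type $e$ we have
\begin{equation}\label{dterm}
d(c\lambda_I)=\sum_i e_i\,c\,\lambda_i\wedge\lambda_I .
\end{equation}
Define the norm of $\omega=\sum f_I\lambda_I$ by $|\omega|=\max|f_I|$. This is also the largest norm of a term of $\omega$. The norm is ultrametric and satisfies
\[
|\omega\wedge\omega'|\le|\omega|\,|\omega'|,\qquad |d\omega|\le|\omega|,
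\]
the second inequality by (\ref{dterm}).

\begin{lemma}\label{basis}
Let $F$ be full.
\begin{enumerate}
\item Every field $k\subset E\subset F$ is full, and $\Omega_E\to\Omega_F$ does not increase norms, whichever adapted bases are used. In particular, the norm on $\Omega_F$ does not depend on the adapted basis.
\item Given $s_1,\ldots,s_r\in F$, there are an adapted basis $t_1,\ldots,t_m$ and an $r'\le r$ such that $F^p(s_1,\ldots,s_r)=F^p(t_1,\ldots,t_{r'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The field $E$ is finitely generated over $k$, and $|E^*|$ is free. Elements whose values are multiplicatively independent modulo the values of a subfield are algebraically independent over that subfield. Hence $\operatorname{rank}|E^*|\le\trdeg_kE$ and $m-\operatorname{rank}|E^*|\le\trdeg_EF$. In sum these read $m\le m$, so both are equalities. The claim about norms holds because $|dg/g|\le1$ in $\Omega^1_F$ for every $g\in F^*$.

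(2) Let $L=F^p(s_1,\ldots,s_r)$. Choose $t_1,\ldots,t_{r'}\in L^*$ whose values form a basis of $|L^*|/|F^*|^p$, and complete them to an adapted basis. The monomials in the remaining $t_i$ with exponents less than $p$ have values in distinct cosets of $|L^*|$, so $[F:L]\geq p^{m-r'}$. Thus $L=F^p(t_1,\ldots,t_{r'})$, and $p^{r'}=[L:F^p]\le p^r$.
\end{proof}

\begin{remark}
In (2) the $t_i$ must be sought in $L$ and not in $k(s_1,\ldots,s_r)$. For example, if $|\pi|<1$ and $s=\pi^p+\pi^{p+1}$, then all values on $k(s)$ are powers of $|\pi|^p$, and yet $F^p(s)$ contains $\pi$. The same element shows that \cite[Remark~3.3]{McK}, which is used there for ramification index divisible by $p$, does not hold as stated. Our proof uses no result of \cite{McK}.
\end{remark}

The next lemma is our only tool for showing that a class is nonzero.

\begin{lemma}\label{swan}
Let $\omega$ be a form over a full field. If $\omega\sim0$ and $|\omega|<4$, then $|d\omega|<2$.
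\end{lemma}

\begin{proof}
There are forms $\eta=\sum f_I\lambda_I$ and $\xi$ with
\[
\omega=\sum f_I^p\lambda_I-\eta+d\xi .
\]
By (\ref{dterm}), $d\xi$ has no nonzero term of type $0$. So $\sum f_I^p\lambda_I$ is the type $0$ part of $\omega+\eta$, and $|\eta|^p\le\max(|\omega|,|\eta|)$. This forces $|\eta|<2$. Finally, $d\omega=-d\eta$.
\end{proof}

\section{Simplifying a class by a change of coordinates}\label{s4}

We write $(ds_1,\ldots,ds_r)$ for the ideal that these $1$-forms generate in the algebra of differential forms. It is zero when $r=0$.

\begin{proposition}\label{few}
Let $E$ be full of transcendence degree $m$, let $\beta\in\Omega^n_E$ with $n\geq1$, and set $r=\max(m-n,0)$. Then there are $s_1,\ldots,s_r\in E$ such that
\[
\beta\sim\theta+\eps\qquad\text{with}\qquad\theta\in(ds_1,\ldots,ds_r),\quad|\eps|<2.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction.} Fix an adapted basis. For $e\ne0$ let $j(e)$ be the least $j$ with $e_j\neq0$. Call a term $c\lambda_I$ of type $e$ \emph{reduced} if $e\ne0$ and $j(e)\notin I$.

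If $e\neq0$ and $j=j(e)\in I$, then (\ref{dterm}) applied to $c\lambda_{I\setminus\{j\}}$ shows that $c\lambda_I$ is an exact form plus a sum of reduced terms. A term of type $0$ has the form $f^p\lambda_I$, and $f^p\lambda_I\sim f\lambda_I$. So $\beta$ is equivalent to a sum of reduced terms plus a remainder of norm at most $|\beta|^{1/p}$. Repeating this with the remainder finitely often gives
\[
\beta\sim\gamma+\eps_0,\qquad|\eps_0|<2,
\]
where all nonzero terms of $\gamma$ are reduced. If $\gamma=0$ we are done, so assume $\gamma\neq0$.

\smallskip
\emph{Step 2: isolating a leading term.} Let $a\lambda_I$ be a term of $\gamma$ of largest norm, let $e$ be its type, and put $j=j(e)\notin I$. In particular $m\ge n+1$. Let $J$ be the ideal generated by the $dt_i$ with $i\notin I\cup\{j\}$. Any other term of $\gamma$ of norm $|a|$ also has type $e$. Its index set omits $j$ and differs from $I$, so the term lies in $J$.

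Since $e_j\ne0$, replacing $t_j$ by $a$ gives another adapted basis. Renumber it as $t_0,\ldots,t_{m-1}$, with $t_0=a$ and $I=\{1,\ldots,n\}$. Then $J=(dt_{n+1},\ldots,dt_{m-1})$, and for some $\delta<1$ we have
\begin{equation}\label{approx}
\gamma\sim t_0\lambda_I+\rho+\theta_0\qquad\text{with}\qquad\theta_0\in J,\quad|\rho|\le\delta|t_0|.
\end{equation}

\smallskip
\emph{Step 3: Newton's method.} We show that multiplying $t_0,\ldots,t_n$ by suitable elements of absolute value $1$ replaces $\delta$ by $\delta^2$ in (\ref{approx}). Move the terms of $\rho$ that lie in $J$ into $\theta_0$. We can then write
\[
\rho=t_0u_0\lambda_I+\sum_{i=1}^n(-1)^i\,t_0u_i\,\lambda_0\wedge\lambda_{I\setminus\{i\}},\qquad|u_i|\le\delta .
\]
For $0\le i\le n$ put $t_i'=t_i(1+u_i)$. The new basis is again adapted. The form $\lambda_i'=dt_i'/t_i'$ equals $\lambda_i+du_i$ up to an error of norm at most $\delta^2$, and $|du_i|\le\delta$. Hence
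\[
t_0'\lambda_I'=t_0\lambda_I+t_0u_0\lambda_I+\sum_{i=1}^n(-1)^{i-1}\,t_0\,du_i\wedge\lambda_{I\setminus\{i\}}+\rho',\qquad|\rho'|\le\delta^2|t_0|.
\]
Expanding the exact form $d(t_0u_i\lambda_{I\setminus\{i\}})$ gives
\[
t_0\,du_i\wedge\lambda_{I\setminus\{i\}}\sim-t_0u_i\,\lambda_0\wedge\lambda_{I\setminus\{i\}} .
\]
Therefore $t_0'\lambda_I'\sim t_0\lambda_I+\rho+\rho'$. That is, $\gamma\sim t_0'\lambda_I'-\rho'+\theta_0$, as required.

Neither $J$ nor $|t_0|$ has changed, so after finitely many repetitions (\ref{approx}) holds with $|\rho|<2$. Now take $\eps=\eps_0+\rho$ and $\theta=t_0\lambda_I+\theta_0$. The form $\theta$ lies in $(dt_n,\ldots,dt_{m-1})$, which has $m-n$ generators.
\end{proof}

\section{Essential dimension of the generic symbol}\label{s5}

Fix $\ell,n\geq1$. Choose multiplicatively independent real numbers $|x_i|$ and $|y_{i,j}|$ in the open interval $(2,4)$. Give $\kln$ the absolute value for which the value of a polynomial is the largest value of a monomial occurring in it.

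\begin{lemma}\label{ext}
Let $K/\kln$ be a finite extension of degree prime to $p$. The absolute value extends to $K$ in such a way that $K$ is full and the variables $x_i,y_{i,j}$ form an adapted basis.
\end{lemma}

\begin{proof}
The extension is separable, so $[K:\kln]$ is the sum of the local degrees of the extensions of the absolute value. Choose one whose local degree $h$ is prime to $p$. Taking norms between the completions shows that $|K^*|^h\subset|\kln^*|$. So the torsion-free group $|K^*|$ contains $|\kln^*|\cong\mathbb Z^{\ell(n+1)}$ with finite index prime to $p$.
\end{proof}

Fix such a field $K$ and absolute value, and view the form $\alpha$ of (\ref{alpha}) over $K$. Put $\mu_{i,0}=dx_i/x_i$ and $\mu_{i,j}=dy_{i,j}/y_{i,j}$ for $j\geq1$. These forms are a basis of $\Omega^1_K$, and
\begin{equation}\label{dalpha}
|\alpha|<4,\qquad d\alpha=\sum_{i=1}^\ell x_i\,\mu_{i,0}\wedge\mu_{i,1}\wedge\cdots\wedge\mu_{i,n}.
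\end{equation}
McKinnie's bound needs only the case $q=1$ of the next proposition.

\begin{proposition}\label{many}
Let $s_1,\ldots,s_r\in K$, let $J=(ds_1,\ldots,ds_r)$ and let $q\geq1$. If $\alpha\sim\theta+\eps$ with $\theta\in J^q$ and $|\eps|<2$, then $r\geq q\ell$.
\end{proposition}

\begin{proof}
By Lemma~\ref{basis}(2) we may assume that $s_1,\ldots,s_r$ are the first $r$ members of an adapted basis $t_1,t_2,\ldots$ of $K$. Let $V\subset\Omega^1_K$ be the span of $\lambda_1,\ldots,\lambda_r$. Since $J^{r+1}=0$, the wedge product of all but fewer than $q$ members of any basis of $V$ annihilates $J^q$.

\smallskip
\emph{Step 1: passing to $d\alpha$.} Suppose that an index set $I$ has fewer than $q$ elements in $\{1,\ldots,r\}$, and put $\sigma=\lambda_{\{1,\ldots,r\}\setminus I}$. Then
\[
(\alpha-\eps)\wedge\sigma\sim\theta\wedge\sigma=0 .
\]
Lemma~\ref{swan} gives $|(d\alpha-d\eps)\wedge\sigma|<2$, and so $|d\alpha\wedge\sigma|<2$. Thus the coefficient of $\lambda_I$ in $d\alpha$ has absolute value less than $2$. All other $\lambda_I$ lie in $J^q$, so we have an equality of forms
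\begin{equation}\label{linear}
d\alpha=\theta'+\eps'\qquad\text{with}\qquad\theta'\in J^q,\quad|\eps'|<2.
\end{equation}

\smallskip
\emph{Step 2: linear algebra.} Choose real weights $0<w_{i,j}<1$, lying in pairwise distinct cosets of $|K^*|$, such that
\[
|x_i|\,w_{i,0}w_{i,1}\cdots w_{i,n}=2\qquad(1\le i\le\ell).
\]
This is possible because $|x_i|>2$, $n\geq1$ and $|K^*|$ is countable. For a set $S$ of indices $(i,j)$, let $\mu_S$ be the wedge product of the corresponding $\mu_{i,j}$. Define a second norm by
\[
\Bigl\|\sum f_S\,\mu_S\Bigr\|=\max_S\ |f_S|\prod_{(i,j)\in S}w_{i,j}.
\]
It is ultrametric and submultiplicative, and $\|\omega\|\le|\omega|$ for all $\omega$. Each of the $\ell$ summands of $d\alpha$ in (\ref{dalpha}) has second norm $2$.

A nonzero $1$-form $\sum f_{i,j}\mu_{i,j}$ has exactly one summand of largest second norm. Call its index the \emph{leading index}. The space $V$ has a basis with distinct leading indices and leading coefficients $1$: pick one vector, and continue in the hyperplane of $V$ on which the coefficient at its leading index vanishes.

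Suppose $r<q\ell$. Then for some $b$, fewer than $q$ of these leading indices have the form $(b,j)$. Let $S$ be the set of the other leading indices, and let $\tau$ be the wedge product of the corresponding basis vectors. Then
\[
\theta'\wedge\tau=0,\qquad\tau=\pm\mu_S+\tau'\quad\text{with}\quad\|\tau'\|<\|\mu_S\|.
\]
On wedging with $\mu_S$, the summands of $d\alpha$ either vanish or become multiples of distinct basis elements, and the $b$-th summand does not vanish. Hence $\|d\alpha\wedge\mu_S\|=2\|\mu_S\|$, and so $\|d\alpha\wedge\tau\|=2\|\mu_S\|$. But (\ref{linear}) gives $\|d\alpha\wedge\tau\|=\|\eps'\wedge\tau\|<2\|\mu_S\|$, a contradiction.
\end{proof}

\begin{theorem}\label{thm}
If $k$ is a perfect field of characteristic $p$ and $\ell,n\geq1$, then
\[
\ed_k(\gen_k(n+1,\ell,p))\geq\ed_k(\gen_k(n+1,\ell,p);p)\geq\max(\ell+n,\ \ell n).
\]
\end{theorem}

\begin{proof}
The first inequality holds by definition. Let $K/\kln$ be finite of degree prime to $p$, with the absolute value of Lemma~\ref{ext}. Suppose that $\alpha\sim\beta$ over $K$, where $\beta\in\Omega^n_E$ and $k\subset E\subset K$. Put $m=\trdeg_kE$.

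By Lemma~\ref{basis}(1), $E$ is full and extension of scalars to $K$ does not increase norms. Proposition~\ref{few} applied to $\beta$ therefore supplies the hypothesis of Proposition~\ref{many} with $q=1$ and $r=\max(m-n,0)$. Thus $r\geq\ell\geq1$, which means $m\geq\ell+n$.

If $s_1,\ldots,s_m$ is an adapted basis of $E$, then $\beta\in(ds_1,\ldots,ds_m)^n$. Proposition~\ref{many} with $q=n$ and $\eps=0$ gives $m\geq\ell n$.
\end{proof}

\begin{remark}
For algebraically closed $k$, the theorem and (\ref{upper}) show that both essential dimensions equal $\ell n+1$ when $\ell=1$ or $n=1$. When $\ell,n\geq2$ each is $\ell n$ or $\ell n+1$, and we do not decide which. In that range $\ell n\geq\ell+n$, so McKinnie's bound follows even without \S\ref{s4}.
\end{remark}

\begin{corollary}\label{cor}
If $k$ is algebraically closed of characteristic $p$, then $\ed_k(D_\ell)=\ed_k(D_\ell;p)=\ell+1$ for the class of $D_\ell$ in ${}_p\br(k_{\ell,1})$, and $\ed_k(\alg_{p^\ell,p};p)\geq\ell+1$.
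\end{corollary}

\begin{proof}
The natural isomorphism $\H^2_p\cong{}_p\br$ of \cite[\S9.2]{GS} takes $\gen_k(2,\ell,p)$ to the class of $D_\ell$. So the first assertion follows from Theorem~\ref{thm} and (\ref{upper}). The second follows because a descent of $D_\ell$ in $\alg_{p^\ell,p}$ gives a descent of its class in ${}_p\br$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} R.~Aravire and B.~Jacob, \emph{$p$-algebras over maximally complete fields}, Proc. Sympos. Pure Math. \textbf{58}, Part~2, Amer. Math. Soc., 1995, 27--49.

\bibitem{BC} A.~Babic and V.~Chernousov, \emph{Lower bounds for essential dimensions in characteristic $2$ via orthogonal representations}, Pacific J. Math. \textbf{279} (2015), 37--63.

\bibitem{Baek11} S.~Baek, \emph{Essential dimension of simple algebras in positive characteristic}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 375--378.

\bibitem{Baek26} S.~Baek, \emph{Essential dimension of simple algebras in characteristic $p$}, arXiv:2612.02046 (2026).

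\bibitem{CM} A.~Chapman and K.~McKinnie, \emph{Essential dimension, symbol length and $p$-rank}, Canad. Math. Bull. \textbf{63} (2020), 882--890. Numbering as in arXiv:1908.08844.

\bibitem{Chip} I.~D. Chipchakov, \emph{On the behaviour of Brauer $p$-dimensions under finitely-generated field extensions}, J. Algebra \textbf{428} (2015), 190--204.

\bibitem{GS} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem{Izh} O.~T. Izhboldin, \emph{On the cohomology groups of the field of rational functions}, Amer. Math. Soc. Transl. Ser.~2 \textbf{174} (1996), 21--44.

\bibitem{Kato82} K.~Kato, \emph{Galois cohomology of complete discrete valuation fields}, Lecture Notes in Math. \textbf{967}, Springer, 1982, 215--238.

\bibitem{Kato89} K.~Kato, \emph{Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. \textbf{83} (1989), 101--131.

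\bibitem{McK} K.~McKinnie, \emph{Essential dimension of generic symbols in characteristic $p$}, Forum Math. Sigma \textbf{5} (2017), e14. References are to the version arXiv:1705.01609.

\bibitem{Moser} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{OR} D.~Ofek and Z.~Reichstein, \emph{Essential dimension of cohomology classes via valuation theory}, arXiv:2401.08532 (2024).

\bibitem{ST} W.~Sawin and T.~Tao, \emph{Notes on the ``slice rank'' of tensors}, post on the blog \emph{What's new}, 2016.

\end{thebibliography}

\end{document}
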